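\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{claim*}{\bf Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{notation}[theorem]{\bf Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\cal}{\mathcal}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\begin{document}

\title[Smooth Siegel disks and moduli of continuity]{Smooth Siegel disks: the optimal dependence on the parameter}
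\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of holomorphic maps on the unit disk that fix the origin, parameterized by the rotation number, in which the non-linearizable maps are dense. Avila, Buff and Chéritat proved that if the dependence on the parameter is Lipschitz, then the family contains relatively compact Siegel disks whose boundaries are smooth, or have another prescribed regularity. We prove this when the dependence merely has modulus of continuity $1/\log(1/t)$. This is the exact threshold: for every concave modulus that is not $\cal O(1/\log(1/t))$, we construct a family with that modulus in which no Siegel disk is relatively compact.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Siegel disks bounded by $C^\infty$ Jordan curves were discovered by Pérez-Marco \cite{PM}. Avila, Buff and Chéritat \cite{ABC1} found them among quadratic polynomials (see also \cite{A,G}), and Buff and Chéritat \cite{BC} showed that the regularity of the boundary can be prescribed. The arguments of \cite{A,ABC1,BC} use Yoccoz's theorem \cite{Y} that the Brjuno condition is necessary for the linearization of quadratic polynomials. A recent preprint of Dudko, Luo and Zhang \cite{DLZ}, relying on \cite{BCR}, extends this necessity to all polynomials of degree at least two, but it fails for general holomorphic maps. In \cite{ABC2}, Avila, Buff and Chéritat were able to do without it, for all non-degenerate families that depend on the rotation number in a Lipschitz way. To our knowledge this is the best result available for general families.

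The present article determines exactly how much regularity in the parameter is needed. We write $\D_L$ for the disk $|z|<L$, $\D=\D_1$, $R_\alpha(z)=e^{2\pi i\alpha}z$, and $\|u\|_U=\sup_U|u|$.

\begin{definition}[Families]
Let $I\subset\R$ be an open interval. A \emph{family} is a collection of holomorphic maps $f_\alpha:\D\to\C$, $\alpha\in I$, such that $(\alpha,z)\mapsto f_\alpha(z)$ is continuous and
\[f_\alpha(z)=e^{2\pi i\alpha}z+\cal O(z^2).\]
As in \cite{ABC2}, it is \emph{non-degenerate} if $f_\alpha$ is non-linearizable for a dense set of $\alpha\in I$.
\end{definition}

\begin{definition}[Moduli of continuity]
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes at $0$ and nowhere else. A family is \emph{$\omega$-continuous} if $\|f_\alpha-f_\beta\|_\D\leq C\omega(|\alpha-\beta|)$ for some $C$ and all $\alpha,\beta\in I$. It is \emph{log-Hölder} if for some $C>0$
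\begin{equation}\label{eq:logH}
\|f_\alpha-f_\beta\|_\D\leq \frac{C}{\log(1/|\alpha-\beta|)}\qquad\text{whenever }0<|\alpha-\beta|\leq 1/2.
\end{equation}
\end{definition}

Lipschitz families are log-Hölder, and so are Hölder families of any exponent.

\begin{notation}
Let $f:\D_L\to\C$ be holomorphic with an indifferent fixed point at $0$, and let $K(f)$ be the set of points whose orbit never leaves $\D_L$. The \emph{Siegel disk} $\Delta(f)$ is the component of the interior of $K(f)$ containing $0$. It is empty if $0$ is not interior to $K(f)$.
\end{notation}

Our first result is the main theorem of \cite{ABC2} with ``Lipschitz'' replaced by ``log-Hölder''. A version for general classes of regularity is in Appendix~\ref{app}.

\begin{theorem}\label{thm:main}
Let $(f_\alpha)_{\alpha\in I}$ be a non-degenerate log-Hölder family. For each of the following properties, there is a dense set of irrational $\alpha\in I$ such that $\Delta(f_\alpha)$ is compactly contained in $\D$ and is bounded by a Jordan curve with that property:
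\begin{itemize}
\item the curve is $C^\infty$;
\item the curve is not a quasicircle;
\item the curve is $C^n$ but not $C^{n+1}$, where $n\geq 0$ is given.
\end{itemize}
\end{theorem}

The second result says that no weaker modulus will do. In particular, continuity of the family is not enough.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus such that
\begin{equation}\label{eq:bad}
\limsup_{t\to0}\ \omega(t)\log(1/t)=+\infty.
\end{equation}
There is a non-degenerate $\omega$-continuous family $(f_\alpha)_{\alpha\in(0,1)}$ of univalent maps such that for every $\alpha$, the set $\Delta(f_\alpha)$ is either empty or not compactly contained in $\D$.
\end{theorem}

\begin{corollary}
For a modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega(t)=\cal O(1/\log(1/t))$ as $t\to0$;
\item every non-degenerate $\omega$-continuous family has a Siegel disk compactly contained in $\D$ and bounded by a $C^\infty$ Jordan curve;
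\item every non-degenerate $\omega$-continuous family has a non-empty Siegel disk compactly contained in $\D$.
\end{enumerate}
\end{corollary}

\begin{remark*}[On the proof of Theorem~\ref{thm:main}]
As in \cite{A,ABC2}, we prove an intermediate value property for the conformal radius $r(\alpha)$ of $\Delta(f_\alpha)$ by entering a gap of the set $\{r\geq\rho\}$ through an endpoint. In \cite{ABC2}, the rotation number tends to a given endpoint $p/q$, and the Lipschitz condition keeps the resonance at $p/q$ under control. Here we use the endpoint that has the \emph{larger} denominator $q$, and we stay at distance about $e^{-\eps q}$ from it. This is close enough to be in the gap. It is also far enough for the resonance to have little effect, provided that the map has moved by $\cal O(1/q)$, which is what \eqref{eq:logH} says. The necessary estimate comes from the majorant method of Siegel and Brjuno \cite{S,Br} instead of renormalization, so the proof is shorter even in the Lipschitz case.
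\end{remark*}

\begin{remark*}[On the proof of Theorem~\ref{thm:sharp}]
The family is built by successive conjugations, in the manner of Anosov and Katok \cite{AK}; see \cite{PM,Ch} for constructions of this type with holomorphic germs. To reach the threshold we use perturbations that create periodic points, after which the linearizing coordinate no longer extends to the whole disk. We get around this by a quasiconformal surgery, whose role is similar to that of the inverse renormalization in \cite{Y}.
\end{remark*}

\section{Conformal radius, gaps and the general construction}\label{sec:grl}

\subsection{Siegel disks}

Let $f:\D_L\to\C$ be holomorphic with $f(z)=e^{2\pi i\alpha}z+\cal O(z^2)$, $\alpha\in\R$. The set $\Delta(f)$ is non-empty exactly when $f$ is linearizable. It is then simply connected, by the maximum principle, so there are a unique $r(f)>0$ and a unique conformal bijection $\phi_f:\D_{r(f)}\to\Delta(f)$ with $\phi_f(z)=z+\cal O(z^2)$. Schwarz's lemma gives $f\circ\phi_f=\phi_f\circ R_\alpha$. We put $r(f)=0$ if $\Delta(f)$ is empty. For a family, we abbreviate $r(\alpha)=r(f_\alpha)$ and $\phi_\alpha=\phi_{f_\alpha}$. The next lemma is standard (compare \cite[Section~1]{ABC2}).

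\begin{lemma}\label{lem:basic}
Let $f$ be as above.
\begin{enumerate}
\item[(a)] Let $\psi:\D_\rho\to\D_L$ be holomorphic with $\psi(0)=0$, $\psi'(0)\neq0$ and $f\circ\psi=\psi\circ R_\alpha$. Then $\psi(\D_\rho)\subset\Delta(f)$ and $r(f)\geq\rho|\psi'(0)|$. If $\alpha\notin\Q$, then $\psi(z)=\phi_f(\psi'(0)z)$. If moreover $\psi(\D_\rho)$ is not compactly contained in $\D_L$, then $r(f)=\rho|\psi'(0)|$.
\item[(b)] If maps $f_n$ with an indifferent fixed point at $0$ tend to $f$ locally uniformly on $\D_L$, then $\limsup r(f_n)\leq r(f)$. If $\alpha\notin\Q$ and $r(f_n)\to\rho>0$, then $\phi_{f_n}\to\phi_f$ locally uniformly on $\D_\rho$.
\item[(c)] Let $\alpha\notin\Q$ and $L'<L$. If the Siegel disk of $f|_{\D_{L'}}$ is compactly contained in $\D_{L'}$, then it equals $\Delta(f)$.
\item[(d)] If $\alpha\in\Q$, then $\Delta(f)$ is empty or not compactly contained in $\D_L$.
\end{enumerate}
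\end{lemma}

\begin{proof}
(a) The image of $\psi$ is a connected open subset of $K(f)$. Apply Schwarz's lemma to $\phi_f^{-1}\circ\psi$. This map commutes with $R_\alpha$, so it is linear if $\alpha\notin\Q$.

(b) The maps $\phi_{f_n}$ are uniformly bounded. Apply (a) to their subsequential limits.

(c) We may assume that $f$ is linearizable. By (a) the smaller disk is $\phi_f(\D_\rho)$ for some $\rho\leq r(f)$. If $\rho<r(f)$, a slightly larger $\rho$ still gives an invariant subset of $\D_{L'}$, a contradiction.

(d) Let $\alpha=p/q$. If $\Delta(f)$ were non-empty and compactly contained in $\D_L$, then $f^q$ would be defined, and equal to the identity, on a connected neighborhood of $\ov{\Delta(f)}$. This neighborhood would lie in $K(f)$, hence in $\Delta(f)$, which is absurd.
\end{proof}

Let $\nz{x}$ be the distance from $x$ to $\Z$. A real number $\alpha$ has \emph{bounded type} if $\inf_{k\geq1}k\nz{k\alpha}>0$. We use two classical theorems about such rotation numbers.
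\begin{itemize}
\item \emph{Siegel} \cite{S}: if $\alpha$ has bounded type, then $r(f)>0$.
\item \emph{Herman} \cite{H} (see also \cite{GS}): if $\alpha$ has bounded type and $f$ is univalent, then $\Delta(f)$ is not compactly contained in $\D_L$.
\end{itemize}

\subsection{The main lemma}

Say that an integer $q\geq1$ is \emph{admissible} for $c\in\R$ if
\[\nz{kc}\geq\frac1{2q}\qquad\text{for all }1\leq k<q.\]
If $c=p/q$ in lowest terms, then $q$ is admissible. If $c$ is irrational with convergents $p_n/q_n$, then every $q_n$ with $n\geq1$ is admissible, because $\nz{kc}\geq|q_{n-1}c-p_{n-1}|>1/(q_n+q_{n-1})$ for $1\leq k<q_n$.

\begin{lemma}[Main lemma]\label{lem:main}
Let $(f_\alpha)_{\alpha\in I}$ be a log-Hölder family. Let $\alpha\in I\setminus\Q$, $\rho>0$ and $\eps\in(0,1/12)$. There are a neighborhood $V\subset I$ of $\alpha$ and an integer $q_*$ with the following property. If $c\in V$ satisfies $r(c)\geq\rho$ and if $q\geq q_*$ is admissible for $c$, then each of the intervals
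\[(c-q^{-3},c)\quad\text{and}\quad(c,c+q^{-3})\]
contains a bounded type number $\beta\in I$ such that $r(\beta)\geq(1-12\eps)\rho$.
\end{lemma}

The proof occupies Section~\ref{sec:proof}.

\subsection{Intermediate values of the conformal radius}

The following property is, for Brjuno numbers $\alpha$, the one that \cite{ABC2} establishes for Lipschitz families.

\begin{corollary}\label{cor:ivt}
Let $(f_\alpha)_{\alpha\in I}$ be a non-degenerate log-Hölder family. For every irrational $\alpha\in I$ and every $\rho$ with $0<\rho<r(\alpha)$, there are bounded type numbers $\beta_n\to\alpha$ such that $r(\beta_n)\to\rho$.
\end{corollary}

\begin{proof}
The set $X=\{x\in I\,;\,r(x)\geq\rho\}$ is closed in $I$ by Lemma~\ref{lem:basic}(b). It has empty interior by non-degeneracy. Apply Lemma~\ref{lem:main} with $r(\alpha)$ in place of $\rho$, with $c=\alpha$, a small $\eps$, and arbitrarily large $q$. It shows that $X$ accumulates on $\alpha$ from the right. Hence, for every small $\ell>0$, the interval $[\alpha,\alpha+\ell]$ contains a component $(c_-,c_+)$ of $I\setminus X$, and $c_-,c_+\in X$.

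Now fix any $\eps\in(0,1/12)$ and let $V$, $q_*$ be given by Lemma~\ref{lem:main} for $\alpha,\rho,\eps$. Take $\ell$ so small that $[\alpha,\alpha+\ell]$ lies in $V$ and contains no rational number of denominator less than $q_*$. There are two cases.
\begin{itemize}
\item One of $c_-,c_+$ is irrational. Call it $c$, and choose $q\geq q_*$ admissible for $c$ with $q^{-3}\leq c_+-c_-$.
\item Both are rational. Let $c=p/q$, in lowest terms, be one with the larger denominator. Then $q\geq q_*$ is admissible for $c$, and $c_+-c_-\geq q^{-2}$.
\end{itemize}
In both cases, one of the two intervals of Lemma~\ref{lem:main} is contained in $(c_-,c_+)$. This gives a bounded type number $\beta$ with $|\beta-\alpha|<\ell$ and $(1-12\eps)\rho\leq r(\beta)<\rho$. Let $\eps$ and $\ell$ tend to $0$.
\end{proof}

\subsection{Regularity of the boundary}

Corollary~\ref{cor:ivt} is what the method of \cite{BC} requires. Its outcome is Theorem~\ref{thm:general}, which is stated and proved in Appendix~\ref{app}: given a suitable Fréchet space $\cal F$ of holomorphic functions on $\D$ and compact sets $\cal K_j\subset\cal F$, there is a dense set of irrational $\alpha$ such that $\Delta(f_\alpha)$ is compactly contained in $\D$ and
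\[u(z)=\phi_\alpha(r(\alpha)z)\]
belongs to $\cal F$ but to no $\cal K_j$. We conclude as in \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all cases below, $u$ extends continuously to $\ov\D$, and $f_\alpha\circ u=u\circ R_\alpha$ on $\ov\D$. Suppose that $u(\zeta w)=u(w)$ with $|w|=|\zeta|=1$. The same equality then holds along the $R_\alpha$-orbit of $w$, hence on the unit circle, hence on $\D$, so $\zeta=1$. Thus $\partial\Delta(f_\alpha)=u(\partial\D)$ is a Jordan curve. Similarly, if $u$ is $C^1$ on $\ov\D$, then $u'$ has no zero on the circle, since it would otherwise vanish along a dense orbit. So if $u$ is $C^n$ on $\ov\D$ with $1\leq n\leq\infty$, the curve is $C^n$.

For the first property, let $\cal F$ consist of the holomorphic functions that are $C^\infty$ on $\ov\D$.

For the second, let $\cal F$ consist of those that are continuous on $\ov\D$, and let $\cal K_j$ be the closed ball of radius $j$ for the Hölder norm of exponent $1/j$. A conformal map onto the interior of a quasicircle is Hölder \cite[Chapter~5]{Po}, so the curve is not a quasicircle. In particular it is not $C^1$, which gives the third property for $n=0$.

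For $n\geq1$, let $\cal F$ consist of the holomorphic functions that are $C^n$ on $\ov\D$, and let $\cal K_j$ be the closed ball of radius $j$ for the $C^{n,1/2}$ norm. If the curve were $C^{n+1}$, then $u$ would be $C^{n,1/2}$ on $\ov\D$ by the Kellogg--Warschawski theorem \cite[Theorem~3.6]{Po}.
\end{proof}

\section{Proof of the main lemma}\label{sec:proof}

For $\beta\notin\Q$ and $s,\tau>0$, let
\[Q_\beta(s)=\min\{k\geq1\,;\,\nz{k\beta}<s\},\qquad B(\beta,\tau)=\int_0^{2\tau}\frac{ds}{s\,Q_\beta(s)}.\]
The second quantity is a truncated Brjuno sum, in which only the divisors below $2\tau$ are counted.

\subsection{Counting small divisors}

A \emph{tree} will mean a finite rooted planar tree in which every vertex is either a leaf or has at least two children. A vertex $v$ of the second kind is called a \emph{node}. We write $m_v$ for its number of children and $k_v+1$ for the number of leaves that descend from it, so $k_v\geq1$. The following is a form of the counting lemma of Siegel and Brjuno \cite{S,Br}; see also \cite{Da}.

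\begin{lemma}\label{lem:count}
For every tree with $n$ leaves,
\[\prod_{v\text{ node}}\max\Big(1,\frac{\tau}{\nz{k_v\beta}}\Big)\leq e^{2(n-1)B(\beta,\tau)}.\]
\end{lemma}

\begin{proof}
Fix $s>0$ and let $Q=Q_\beta(s)$. Mark the nodes $v$ such that $\nz{k_v\beta}<s/2$. For a marked node $v$, let $N(v)$ be the number of marked nodes among $v$ and its descendants. We show by induction that
\[N(v)\leq 2k_v/Q-1.\]
Let $v_1,\dots,v_j$ be the marked strict descendants of $v$ that are separated from $v$ by no other marked node. Then $\sum k_{v_i}\leq k_v$.
\begin{itemize}
\item If $j=0$, use $k_v\geq Q$.
\item If $j=1$, then $k=k_v-k_{v_1}$ is positive and $\nz{k\beta}<s$. So $k\geq Q$ and $N(v)\leq 2k_{v_1}/Q\leq 2k_v/Q-2$.
\item If $j\geq2$, then $N(v)\leq1+2k_v/Q-j$.
\end{itemize}
Summing over the marked nodes with no marked ancestor, we find at most $2(n-1)/Q_\beta(s)$ marked nodes in all. Finally, $\log\max(1,\tau/x)$ is the integral of $ds/s$ over the set of $s\in(0,2\tau)$ such that $x<s/2$. So the lemma follows by integrating the count.
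\end{proof}

\subsection{Perturbation of a rotation}

Perturbative lower bounds for the size of rotation domains were obtained by renormalization in \cite{R,ABC1,ABC2}. We need one that is explicit in the size of the perturbation.

\begin{proposition}\label{prop:pert}
Let $\beta\notin\Q$ and let $g(z)=e^{2\pi i\beta}z+\sum_{m\geq2}b_mz^m$ be holomorphic on $\D$, with $|b_m|\leq\eta$ for all $m\geq2$, where $\eta>0$. For every $\tau>\eta$,
\[r(g)\geq\big(1-\sqrt{\eta/\tau}\,\big)\,e^{-2B(\beta,\tau)}.\]
\end{proposition}

\begin{proof}
We may assume that $B=B(\beta,\tau)$ is finite. Let $\lambda=e^{2\pi i\beta}$. The formal solution $\psi=\sum a_nz^n$ of $\psi\circ R_\beta=g\circ\psi$ with $a_1=1$ is determined by
\[(\lambda^n-\lambda)a_n=\sum_{m\geq2}b_m\sum_{n_1+\dots+n_m=n}a_{n_1}\cdots a_{n_m}.\]
Hence $a_n$ is the sum, over all trees with $n$ leaves, of $\prod_v b_{m_v}/(\lambda^{k_v+1}-\lambda)$, the product being over the nodes. Let $\kappa=\eta/(4\tau)<1/4$. Since $|\lambda^{k+1}-\lambda|\geq4\nz{k\beta}$, the factor of a node $v$ has modulus at most $\kappa\max(1,\tau/\nz{k_v\beta})$. By Lemma~\ref{lem:count},
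\[|a_n|\leq A_ne^{2(n-1)B},\qquad\text{where }A_1=1,\quad A_n=\kappa\sum_{m\geq2}\ \sum_{n_1+\dots+n_m=n}A_{n_1}\cdots A_{n_m}.\]
Let $x=1-\sqrt\kappa$ and $y=1-2\sqrt\kappa$, so that $y+\kappa x^2/(1-x)\leq x$. By induction, the sums $S_n=\sum_{j\leq n}A_jy^j$ satisfy $S_1\leq x$ and
\[S_{n+1}\leq y+\kappa S_n^2/(1-S_n)\leq x.\]
So $\psi$ converges on the disk of radius $ye^{-2B}$ and maps it into $\D$. We conclude with Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Choice of the rotation number}\label{sub:choice}

Let $\alpha,\rho,\eps$ be as in Lemma~\ref{lem:main} and let $C$ be as in \eqref{eq:logH}. Put
\[M=\max\Big(1,\frac{128\,C}{\eps^4\rho}\Big)\]
and fix an integer $Q_*\geq\log(8M)/\eps$. Since $\alpha$ is irrational, there are $\gamma>0$ and an open interval $V'\subset I$ containing $\alpha$ such that $\nz{kx}\geq\gamma$ for all $x\in V'$ and $1\leq k\leq Q_*$. Let $V$ be a neighborhood of $\alpha$ that is compactly contained in $V'$. Below, ``$q$ large'' means $q\geq q_*$, where $q_*$ depends only on the data just fixed, and not on $c$.

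Let $c\in V$ and let $q$ be large and admissible for $c$. Put $N=\lceil e^{\eps q}\rceil$. Each of the intervals $(c-2/N,c)$ and $(c,c+2/N)$ contains a number of the form
\[\beta=\frac{j+\sqrt2}{N},\qquad j\in\Z.\]
Let $\beta$ be such a number. For $q$ large we have $\beta\in V'$ and
\begin{equation}\label{eq:close}
|\beta-c|<2/N\leq e^{-\eps q/2}\leq q^{-3}.
\end{equation}
For every $k\geq1$,
\begin{equation}\label{eq:bt}
\nz{k\beta}\geq\frac{\nz{kN\beta}}N=\frac{\nz{k\sqrt2}}{N}\geq\frac1{4Nk},
\end{equation}
so $\beta$ has bounded type.

\begin{lemma}\label{lem:B}
For $q$ large, $B(\beta,M/q)\leq5\eps$.
\end{lemma}

\begin{proof}
We cut the integral into three parts.

Let $0<s\leq N^{-2}$. By \eqref{eq:bt}, $Q_\beta(s)\geq1/(4Ns)$. This part contributes at most $4/N\leq\eps$.

Let $N^{-2}\leq s\leq1/(4q)$. For $1\leq k<q$, admissibility and \eqref{eq:close} give $\nz{k\beta}\geq1/(2q)-q^{-2}\geq1/(4q)$. So $Q_\beta(s)\geq q$, and this part contributes at most $2(\log N)/q\leq3\eps$.

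Let $1/(4q)\leq s\leq2M/q$. For $q$ large we have $s\leq\gamma$, so $Q_\beta(s)>Q_*$. This part contributes at most $\log(8M)/Q_*\leq\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Keep the notation of Section~\ref{sub:choice} and assume that $r(c)\geq\rho$. Let $\phi$ be the restriction of $\phi_c$ to $\D_\rho$ and let $\rho'=(1-\eps)\rho$. For $|w|\leq\rho'$, Koebe's distortion theorem gives $|\phi'(w)|\geq\eps/8$. By the one-quarter theorem, the image under $\phi$ of the disk of center $w$ and radius $\eps\rho$ contains the disk of center $\phi(w)$ and radius $\eps^2\rho/32$. For $y$ in the latter disk, Schwarz's lemma yields
\begin{equation}\label{eq:koebe}
|\phi^{-1}(y)-w|\leq\frac{32}{\eps}\,|y-\phi(w)|.
\end{equation}
By \eqref{eq:logH} and \eqref{eq:close}, $\|f_\beta-f_c\|_\D\leq2C/(\eps q)$, which is less than $\eps^2\rho/32$ for $q$ large. For $z\in\D$, apply \eqref{eq:koebe} with $w=R_c(\rho'z)$ and $y=f_\beta(\phi(\rho'z))$, noting that $\phi(w)=f_c(\phi(\rho'z))$. We find that
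\[g(z)=\frac1{\rho'}\,\phi^{-1}\circ f_\beta\circ\phi(\rho'z)\]
is holomorphic on $\D$, has multiplier $e^{2\pi i\beta}$ at $0$, and satisfies
\[\|g-R_c\|_\D\leq\frac{32}{\eps\rho'}\cdot\frac{2C}{\eps q}\leq\eps^2\,\frac Mq.\]
By Cauchy's inequalities, Proposition~\ref{prop:pert} applies with $\tau=M/q$ and $\eta=\eps^2\tau$. Together with Lemma~\ref{lem:B} it gives $r(g)\geq(1-\eps)e^{-10\eps}$. Lemma~\ref{lem:basic}(a), applied to $f_\beta$ and $z\mapsto\phi(\rho'\phi_g(z))$, then gives
\[r(\beta)\geq\rho'\,r(g)\geq(1-\eps)^2e^{-10\eps}\rho\geq(1-12\eps)\rho.\]
This proves the main lemma.\qed

\section{Families without relatively compact Siegel disks}\label{sec:sharp}

In this section, $I=(0,1)$ and $\omega$ is a modulus satisfying \eqref{eq:bad}. By concavity,
\begin{equation}\label{eq:conc}
x\leq\frac{y}{\omega(y)}\,\omega(x)\qquad\text{for }0\leq x\leq y,\ y>0.
\end{equation}
So $y/\omega(y)$ is non-decreasing, and by \eqref{eq:bad} it tends to $0$ as $y\to0$.

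We start from the rotations and modify the family on a dense sequence of short intervals $J_n$. At the irrational points of $J_n$, the conformal radius drops below $2^{-n}$, with no gradual transition near the endpoints. At every finite stage, the Siegel disks of irrational rotation number reach the boundary of the domain.

\subsection{Tame families}

Families of maps on $\D_L$ are understood as in the introduction, except that the parameter interval may also be a closed interval with rational endpoints. Lipschitz dependence on a parameter refers to the sup norm.

\begin{definition}
A Lipschitz family $(f_\alpha)$ of univalent maps $\D_L\to\C$ is \emph{tame} if the following holds for every irrational parameter $\alpha_0$ and every $L'<L$. There are univalent maps $\Phi_\alpha:\D\to\D_L$, defined for $\alpha$ near $\alpha_0$ and Lipschitz in $\alpha$, such that
\[\Phi_\alpha(0)=0,\qquad f_\alpha\circ\Phi_\alpha=\Phi_\alpha\circ R_\alpha,\qquad\|\Phi_{\alpha_0}\|_\D>L'.\]
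\end{definition}

In a tame family, the Siegel disk at each irrational parameter is non-empty and is not compactly contained in $\D_L$, by Lemma~\ref{lem:basic}(a).

We shall use the following \emph{rescaling}. Let $\Phi_\alpha:\D\to\C$ be a Lipschitz family of univalent maps fixing $0$, with $\|\Phi_{\alpha_0}\|_\D>L'>0$, and let $L''>L'$. Choose $x<1$ such that the maximum of $|\Phi_{\alpha_0}|$ on $|w|=x$ lies in $(L',L'')$. Then the maps $w\mapsto\Phi_\alpha(xw)$ take values in $\D_{L''}$ for $\alpha$ near $\alpha_0$, and the one of parameter $\alpha_0$ still has norm greater than $L'$. In particular, the restriction of a tame family to a smaller disk is tame.

\subsection{The model}

This is where \eqref{eq:bad} is used in full. The building blocks are rational rotations composed with the flow of a symmetric vector field, as in the example that follows the main lemma of \cite{ABC2}. The point is to combine two of them, with very different orders of symmetry.

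\begin{lemma}\label{lem:model}
Let $J_0$ be a non-empty open interval and $\eps\in(0,1)$. There are an interval $J=[a,c]\subset J_0$ with rational endpoints and length in $(0,\eps]$, and a Lipschitz family $(g_\alpha)_{\alpha\in J}$ of univalent maps $\D_2\to\C$, such that:
\begin{enumerate}
\item $g_a=R_a$ and $g_c=R_c$;
\item $\|g_\alpha-g_\beta\|_{\D_2}\leq\eps\,\omega(|\alpha-\beta|)$ for all $\alpha,\beta\in J$;
\item the family $(g_\alpha|_\D)$ is tame, and $r(g_\alpha|_\D)\leq\eps$ for every irrational $\alpha\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Vector fields.} Choose $a=p/q\in J_0$ and put $A=q\eps^{-q-1}$. Let $m\geq2q$ be a multiple of $q$, to be specified, and let $c=a+1/m$. For $s,t\in[0,1]$, define entire functions
\begin{gather*}
h_s(z)=z\exp\int_0^z\frac{e^{sA\zeta^q}-1}{\zeta}\,d\zeta,\qquad
X_s(z)=2\pi i\,\frac{h_s(z)}{h_s'(z)}=2\pi i\,z\,e^{-sAz^q},\\
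Y_{s,t}(z)=X_s(z)\Big(1-t\big(h_s(z)/\eps\big)^m\Big),
\end{gather*}
and germs at $0$
\[k_t(w)=w\big(1+t(w/\eps)^m\big)^{-1/m},\qquad\psi_{s,t}=h_s^{-1}\circ k_t.\]
The map $h_s$ commutes with $R_a$. The germ $k_t$ commutes with $R_{1/m}$, hence with $R_c$. From $wk_t'/k_t=1-t(k_t/\eps)^m$ we get
\begin{equation}\label{eq:ode}
2\pi i\,w\,\psi_{s,t}'(w)=Y_{s,t}(\psi_{s,t}(w)).
\end{equation}
We regard $X_s$ and $Y_{s,t}$ as vector fields and write $\exp$ for the time-one map. There is a constant $M\geq2$, depending on $q$ and $\eps$ but not on $m$, such that on $\D_5$
\[|X_s|,\ |\partial_sX_s|\leq M,\qquad|Y_{s,t}|,\ |\partial_sY_{s,t}|,\ |\partial_tY_{s,t}|\leq M^m.\]
Given a small $\delta>0$, let $m$ be the largest multiple of $q$ such that
\begin{equation}\label{eq:m}
\delta M^m\leq1/m.
\end{equation}
Then $m\sim\log(1/\delta)/\log M$ as $\delta\to0$. By \eqref{eq:bad}, we can choose $\delta$ so that $m$ and $m\,\omega(\delta)$ are both as large as we wish. In particular we may assume that $J=[a,c]\subset J_0$, that $1/m\leq\eps$ and that $M/m\leq1/2$. Note that $2\delta<1/m$.

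\smallskip\noindent\emph{The family.} Let $\alpha\mapsto(s,t)$ be the continuous path that is affine on each of the intervals $[a,c-2\delta]$, $[c-2\delta,c-\delta]$, $[c-\delta,c]$ and takes the values
\[(1,0),\quad(1,0),\quad(1,1),\quad(0,1)\qquad\text{at}\qquad a,\quad c-2\delta,\quad c-\delta,\quad c.\]
For every $\alpha$, at least one of $s,t$ equals $1$. Put
\[U_\alpha=\frac1mX_s,\qquad W_\alpha=(\alpha-c)Y_{s,t},\qquad g_\alpha=R_a\circ\exp U_\alpha\circ\exp W_\alpha.\]
Since $Y_{s,0}=X_s$ and by \eqref{eq:m}, both $U_\alpha$ and $W_\alpha$ are bounded by $M/m\leq1/2$ on $\D_5$. So $g_\alpha$ is defined and univalent on $\D_2$, and Gronwall's inequality gives
\[\|g_\alpha-g_\beta\|_{\D_2}\leq2\|U_\alpha-U_\beta\|_{\D_5}+4\|W_\alpha-W_\beta\|_{\D_5}.\]
We have $W_a=-U_a$, $W_c=0$ and $\exp U_c=R_{1/m}$. This proves (1).

On $[a,c-2\delta]$, the field $U_\alpha$ is constant and $W_\alpha$ is $M$-Lipschitz in $\alpha$. So $g_\alpha$ is $4M$-Lipschitz there. On $[c-2\delta,c]$, the Lipschitz constants of $U_\alpha$ and $W_\alpha$ are at most $M/(m\delta)$ and $3M^m\leq3/(m\delta)$ respectively. So $g_\alpha$ is $8M/(m\delta)$-Lipschitz there. Applying \eqref{eq:conc} with $y=1/m$ and with $y=2\delta$, we get
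\[\|g_\alpha-g_\beta\|_{\D_2}\leq\Big(\frac{4M}{m\,\omega(1/m)}+\frac{16M}{m\,\omega(2\delta)}\Big)\omega(|\alpha-\beta|)\leq\frac{20M}{m\,\omega(\delta)}\,\omega(|\alpha-\beta|)\]
for all $\alpha,\beta\in J$. This proves (2), for a suitable $\delta$.

\smallskip\noindent\emph{Linearization.} Write $\psi=\psi_{s,t}$. As germs at $0$,
\[R_a\circ\exp U_\alpha=h_s^{-1}\circ R_c\circ h_s=\psi\circ R_c\circ\psi^{-1},\qquad\exp W_\alpha=\psi\circ R_{\alpha-c}\circ\psi^{-1},\]
the last equality by \eqref{eq:ode}. Hence $g_\alpha\circ\psi=\psi\circ R_\alpha$ near $0$. In particular $g_\alpha$ has the right multiplier.

Let $\varrho$ be the largest radius such that $\psi$ extends to a holomorphic map $\D_\varrho\to\D$. If $t=1$, then $h_s\circ\psi=k_1$ has radius of convergence $\eps$, so $\varrho\leq\eps$. If $s=1$, then $\psi(w)=w-\eps^{-q-1}w^{q+1}+\cal O(w^{q+2})$, and Cauchy's inequality again gives $\varrho\leq\eps$.

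By \eqref{eq:ode}, for $x>0$ and $w\in\D_\varrho$,
\begin{equation}\label{eq:radial}
\psi_{s,t}(w)=\exp\Big(\frac{x}{2\pi i}Y_{s,t}\Big)\big(\psi_{s,t}(e^{-x}w)\big).
\end{equation}
If $\psi(\D_\varrho)$ were compactly contained in $\D$, this formula with $x$ small would extend $\psi$ to a map $\D_{e^x\varrho}\to\D$. So it is not. By Lemma~\ref{lem:basic}(a), $r(g_\alpha|_\D)=\varrho\leq\eps$ for irrational $\alpha$.

Finally, fix an irrational parameter $\alpha_0$, with associated $(s_0,t_0)$ and $\varrho$, and fix $L'<1$. Choose $\varrho'<\varrho$ such that $|\psi_{s_0,t_0}|$ exceeds $L'$ somewhere on $\D_{\varrho'}$. On a small disk around $0$, the germs $\psi_{s,t}$ are univalent and depend smoothly on $(s,t)$. Take $x$ large in \eqref{eq:radial}. For $(s,t)=(s_0,t_0)$ and $|w|\leq\varrho'$, the trajectories involved stay in a compact subset of $\D$. Flows are injective and depend smoothly on parameters. So for $(s,t)$ near $(s_0,t_0)$, the right-hand side of \eqref{eq:radial} extends $\psi_{s,t}$ to a univalent map $\D_{\varrho'}\to\D$, Lipschitz in $(s,t)$. The maps $\Phi_\alpha(w)=\psi_{s,t}(\varrho'w)$ show that $(g_\alpha|_\D)$ is tame. This proves (3).
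\end{proof}

\subsection{Surgery}

We now insert a perturbation $g$ of the rotation into the Siegel disk of a map of a tame family. This is possible for the following reason. An invariant annulus close to the boundary of the Siegel disk sticks out of a slightly smaller domain. After restriction to that domain, the annulus carries no recurrent orbit, and the two dynamics can be matched on it.

\begin{lemma}\label{lem:surgery}
Let $(f_\alpha)_{\alpha\in I}$ be tame on $\D_L$, let $0<L'<L$ and let $\alpha_0\in I\setminus\Q$. There are an open interval $J_0\subset I$ containing $\alpha_0$ and constants $\eps_0,d,C>0$ with the following property. Let $\cal P$ be the set of pairs $(\alpha,g)$ where $\alpha\in J_0$ and $g:\D_2\to\C$ is holomorphic, with
\[g(z)=e^{2\pi i\alpha}z+\cal O(z^2),\qquad\|g-R_\alpha\|_{\D_2}\leq\eps_0.\]
Give $\cal P$ the distance $|\alpha-\alpha'|+\|g-g'\|_{\D_2}$. To each $(\alpha,g)\in\cal P$ one can associate univalent maps $\hat f=\hat f_{\alpha,g}:\D_{L'}\to\C$ and $\hat\Phi=\hat\Phi_{\alpha,g}:\D\to\C$, both fixing $0$, such that:
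\begin{enumerate}
\item $\hat f_{\alpha,R_\alpha}=f_\alpha$ on $\D_{L'}$;
\item $\hat f$ and $\hat\Phi$ are $C$-Lipschitz functions of $(\alpha,g)$, and $|\hat\Phi'|\leq C$;
\item $\hat f(\hat\Phi(w))=\hat\Phi(g(w))$ whenever $w\in\D$, $g(w)\in\D$ and $\hat\Phi(w)\in\D_{L'}$;
\item every $g$-orbit that stays in $\D$ and starts at a point of modulus greater than $1-d$ contains a point where $|\hat\Phi|>L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 0: setting.} Fix $L''\in(L',L)$. Use tameness and precompose with a linear map. We get $d\in(0,1/20)$, an interval $J_0$, and for $\alpha\in\ov J_0\subset I$ a Lipschitz family of univalent maps $\Phi_\alpha:\D_{1+9d}\to\D_L$ that fix $0$ and satisfy $f_\alpha\circ\Phi_\alpha=\Phi_\alpha\circ R_\alpha$ and $|\Phi_{\alpha_0}(1)|>L''$. Decreasing $d$ and $J_0$, we may assume that
\begin{equation}\label{eq:exit}
|\Phi_\alpha|>L''\quad\text{on}\quad E=\big\{w\,;\,1-8d\leq|w|\leq1+8d,\ |\arg w|\leq8d\big\}.
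\end{equation}
Since $\alpha_0$ is irrational, we may shrink $J_0$ again and find $N$ such that for all $\alpha\in J_0$ and $w\neq0$, both $(R_\alpha^jw)_{1\leq j\leq N}$ and $(R_\alpha^{-j}w)_{1\leq j\leq N}$ meet the sector $|\arg|<d$.

The constant $\eps_0$ will be decreased finitely many times. Call a function that depends on $(\alpha,g)\in\cal P$ \emph{controlled} if, for every $k$, it is bounded in $C^k$ and is a Lipschitz function of $(\alpha,g)$ for the $C^k$ norm. A controlled function differs by $\cal O(\eps_0)$ in $C^k$ from its value at $(\alpha,R_\alpha)$. By Cauchy's inequalities, $g$ on $\D_{3/2}$, $\Phi_\alpha$ on $\D_{1+8d}$ and $f_\alpha$ on $\D_{L''}$ are controlled. Also, $|\Phi_\alpha'|$ is bounded below on $\D_{1+8d}$, by compactness of $\ov J_0$. Sums, products and compositions of controlled functions are controlled, and so are inverses of controlled diffeomorphisms whose Jacobian is bounded below, on slightly smaller domains. We write $f=f_\alpha$ and $\Phi=\Phi_\alpha$.

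\smallskip\noindent\emph{Step 1: a conjugacy on a cut annulus.} Let $\cal A=\{1<|w|<1+8d\}$. Let $\chi:\cal A\to[0,1]$ be smooth, equal to $1$ where $|\arg w|\leq d$ and to $0$ where $|\arg w|\geq2d$. Define maps $\sigma_j:\cal A\to\C$ by $\sigma_0=\id$ and
\[\sigma_{j+1}(R_\alpha w)=\chi(w)R_\alpha w+(1-\chi(w))\,g(\sigma_j(w)).\]
For $\eps_0$ small, $\sigma_0,\dots,\sigma_{N+1}$ are defined and controlled. They equal the identity when $g=R_\alpha$. For $j\geq1$, the difference $\sigma_{j+1}-\sigma_j$ vanishes at $R_\alpha w$ if $\chi(w)=1$, and also if $\sigma_j-\sigma_{j-1}$ vanishes at $w$. By the choice of $N$, it follows that $\sigma_{N+1}=\sigma_N$. Thus $\sigma=\sigma_N$ satisfies
\begin{equation}\label{eq:sigma}
\sigma\circ R_\alpha=g\circ\sigma\qquad\text{on the open set }\cal A\setminus E.
\end{equation}

\smallskip\noindent\emph{Step 2: a smooth map.} Let $\chi_1$ be smooth, equal to $0$ on $[0,1+d]$ and to $1$ on $[1+2d,+\infty)$. Define on $\D_{1+8d}$
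\[\Sigma(w)=w+\chi_1(|w|)(\sigma(w)-w).\]
For $\eps_0$ small, $\Sigma$ is a diffeomorphism onto its image, $C^1$-close to the identity, and
\[G=\Sigma^{-1}\circ g\circ\Sigma:\D_{1+4d}\to\D_{1+5d}\]
is well defined. By \eqref{eq:sigma}, $G(w)=R_\alpha w$ if $1+2d<|w|<1+4d$ and $w\notin E$. Define $F:\D_{L''}\to\C$ by
\[F=\begin{cases}\Phi\circ G\circ\Phi^{-1}&\text{on }\D_{L''}\cap\Phi(\D_{1+4d}),\\ f&\text{on }\D_{L''}\setminus\Phi(\ov\D_{1+2d}).\end{cases}\]
The two formulas agree on the overlap, because $\Phi(E)$ is disjoint from $\D_{L''}$ by \eqref{eq:exit}. So $F$ is a smooth orientation-preserving local diffeomorphism.

\smallskip\noindent\emph{Step 3: an invariant Beltrami form.} Let $\mu_\Sigma=\bar\partial\Sigma/\partial\Sigma$. Let $\chi_2:[0,+\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1+5d]$ and to $0$ on $[1+6d,+\infty)$. Put $\nu=\chi_2(|w|)\mu_\Sigma$. Let $\mu$ be the Beltrami form equal to $\Phi_*\nu$ on $\Phi(\D_{1+8d})$ and to $0$ on the rest of $\C$. We claim that $F^*\mu=\mu$ at every $z\in\D_{L''}$.
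\begin{itemize}
\item Suppose $z=\Phi(w)$ with $|w|<1+4d$. Then $\nu=\mu_\Sigma$ at $w$ and at $G(w)$. We have $G^*\mu_\Sigma=\mu_\Sigma$ because $\Sigma\circ G=g\circ\Sigma$ and $g$ is holomorphic.
\item Suppose $z=\Phi(w)$ with $1+2d<|w|<1+8d$. Then $w\notin E$, and \eqref{eq:sigma} gives $R_\alpha^*\mu_\Sigma=\mu_\Sigma$ at $w$. The rotation preserves $|w|$ and acts linearly on Beltrami forms, so $R_\alpha^*\nu=\nu$ at $w$. Near $z$ we have $F=\Phi\circ R_\alpha\circ\Phi^{-1}$.
\item Suppose $z\notin\Phi(\D_{1+8d})$. The map $f$ is injective and sends $\Phi(\D_{1+8d})$ onto itself, so $f(z)\notin\Phi(\D_{1+8d})$. Thus $\mu$ vanishes at $z$ and $f(z)$, and $F=f$ is holomorphic near $z$.
\end{itemize}
Each of $F$ and $\mu$ is given by two formulas that agree on an overlap of definite width. So both are controlled. When $g=R_\alpha$, we have $F=f$ and $\mu=0$.

\smallskip\noindent\emph{Step 4: straightening.} Let $\cal C$ and $\cal S$ be the Cauchy and Beurling transforms. Recall \cite[Section~4.7]{AIM} that $\cal S$ is bounded from the space of $C^{1/2}$ functions supported in $\ov\D_L$ to $C^{1/2}(\C)$. For such a function $v$, the function $\cal Cv$ is $C^1$, with $\bar\partial\,\cal Cv=v$ and $\partial\,\cal Cv=\cal Sv$. Since $\mu$ is $\cal O(\eps_0)$ in $C^1$, the equation $v=\mu+\mu\,\cal Sv$ is solved by a Neumann series, and $v\in C^{1/2}$ is a Lipschitz function of $\mu\in C^{1/2}$. The map
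\[\xi(z)=z+\cal Cv(z)-\cal Cv(0)\]
fixes $0$ and satisfies $\bar\partial\xi=\mu\,\partial\xi$. Its differential is a Lipschitz function of $(\alpha,g)$ for the sup norm on $\C$, and $\xi=\id$ when $g=R_\alpha$. Hence, for $\eps_0$ small, $\xi$ is a $C^1$ diffeomorphism of $\C$, and it is $\cal O(\eps_0)$-close to the identity on $\D_L$. Put
\[\hat f=\xi\circ F\circ\xi^{-1},\qquad\hat\Phi=\xi\circ\Phi|_\D.\]
By Step 3, $\hat f$ is holomorphic on $\xi(\D_{L''})$, which contains the disk of radius $(L'+L'')/2$. It is $\cal O(\eps_0)$-close to $f_\alpha$ on that disk. The maps $f_\alpha$, $\alpha\in\ov J_0$, form a compact family of univalent maps, so $\hat f$ is univalent on $\D_{L'}$ for $\eps_0$ small. The map $\hat\Phi$ is injective, and it is holomorphic because $\mu=0$ on $\Phi(\D)$.

Property (1) is clear. Property (2) holds because $\xi$, $\xi^{-1}$, $F$ and $\Phi$ are uniformly Lipschitz, both in the variable and in $(\alpha,g)$. Property (3) holds because $\Sigma=\id$ on $\D$. For (4), if $\eps_0$ is small then $g^j(w)$ is close to $R_\alpha^jw$ for $1\leq j\leq N$. So one of these points lies in $E$, where $|\Phi|>L''$ and therefore $|\hat\Phi|>L'$.
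\end{proof}

\subsection{Opening a gap}

\begin{proposition}\label{prop:gap}
Let $(f_\alpha)_{\alpha\in I}$ be tame on $\D_L$ and let $0<L'<L$. Let $V\subset I$ be a non-empty open interval and let $\eps>0$. There are a closed interval $J\subset V$ of positive length with rational endpoints, and a tame family $(\hat f_\alpha)_{\alpha\in I}$ on $\D_{L'}$, such that the differences $e_\alpha=\hat f_\alpha-f_\alpha$ satisfy:
\begin{enumerate}
\item $e_\alpha=0$ if $\alpha$ is not in the interior of $J$;
\item $\|e_\alpha\|_{\D_{L'}}\leq\eps$ and $\|e_\alpha-e_\beta\|_{\D_{L'}}\leq\eps\,\omega(|\alpha-\beta|)$ for all $\alpha,\beta\in I$;
\end{enumerate}
and such that $r(\hat f_\alpha)\leq\eps$ for every irrational $\alpha\in J$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:surgery} at an irrational point of $V$. Then apply Lemma~\ref{lem:model} in $J_0\cap V$, with a small $\eps'$ in place of $\eps$. For $\alpha\in J$ we have
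\[\|g_\alpha-R_\alpha\|_{\D_2}\leq\eps'\omega(\eps')+4\pi\eps',\]
so $(\alpha,g_\alpha)\in\cal P$ if $\eps'$ is small. Put $\hat f_\alpha=\hat f_{\alpha,g_\alpha}$ and $\hat\Phi_\alpha=\hat\Phi_{\alpha,g_\alpha}$ for $\alpha\in J$, and $\hat f_\alpha=f_\alpha$ for $\alpha\notin J$. Then (1) holds, and $(\hat f_\alpha)$ is a Lipschitz family of univalent maps. It has the right multipliers by Lemma~\ref{lem:surgery}(3).

For $\alpha\in J$ we have $e_\alpha=\hat f_{\alpha,g_\alpha}-\hat f_{\alpha,R_\alpha}$, so $\|e_\alpha\|_{\D_{L'}}\leq C\|g_\alpha-R_\alpha\|_{\D_2}$. For $\alpha,\beta\in J$, using \eqref{eq:conc},
\[\|e_\alpha-e_\beta\|_{\D_{L'}}\leq C\big(15|\alpha-\beta|+\|g_\alpha-g_\beta\|_{\D_2}\big)\leq C\Big(\frac{15\,\eps'}{\omega(\eps')}+\eps'\Big)\omega(|\alpha-\beta|).\]
This extends to all $\alpha,\beta\in I$, because replacing them by their nearest points in $J$ does not change $e_\alpha,e_\beta$ and does not increase $|\alpha-\beta|$. So (2) holds if $\eps'$ is small.

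Tameness at irrational parameters outside $J$ is inherited from $(f_\alpha)$. Let $\alpha_1\in J$ be irrational. Since $(g_\alpha|_\D)$ is tame, there is a Lipschitz family of univalent maps $\Psi_\alpha:\D\to\D$, for $\alpha$ near $\alpha_1$, that fix $0$ and conjugate $R_\alpha$ to $g_\alpha$, with $\|\Psi_{\alpha_1}\|_\D>1-d$. The set $\Psi_{\alpha_1}(\D)$ is invariant under $g_{\alpha_1}$, so Lemma~\ref{lem:surgery}(4) gives
\[\|\hat\Phi_{\alpha_1}\circ\Psi_{\alpha_1}\|_\D>L'.\]
By rescaling the Lipschitz family $\hat\Phi_\alpha\circ\Psi_\alpha$, we obtain maps with values in $\D_{L'}$ whose norm at $\alpha_1$ is as close to $L'$ as we wish. They conjugate $R_\alpha$ to $\hat f_\alpha$ by Lemma~\ref{lem:surgery}(3). So $(\hat f_\alpha)$ is tame.

Finally, choose $x<1$ such that the maximum of $|\hat\Phi_{\alpha_1}\circ\Psi_{\alpha_1}|$ on $|w|=x$ equals $L'$. Lemma~\ref{lem:basic}(a), applied to $\hat f_{\alpha_1}$ and then to $g_{\alpha_1}|_\D$, gives
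\[r(\hat f_{\alpha_1})=x\,|\hat\Phi_{\alpha_1}'(0)|\,|\Psi_{\alpha_1}'(0)|\leq C\,r(g_{\alpha_1}|_\D)\leq C\eps'.\]
This is at most $\eps$ if $\eps'$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $(I_n)_{n\geq1}$ enumerate the non-empty open subintervals of $I$ with rational endpoints, and let $L_n=1+2^{-n}$.

\medskip
\noindent\emph{Construction.} We define tame families $(f_{n,\alpha})_{\alpha\in I}$ on $\D_{L_n}$ and intervals $J_n\subset I_n$ by induction, starting from $f_{0,\alpha}=R_\alpha$.

At step $n\geq1$, choose an irrational $\alpha_n\in I_n$. By Lemma~\ref{lem:basic}(b), there is $\gamma_n>0$ such that every holomorphic $f:\D\to\C$ with an indifferent fixed point at $0$ satisfies
\begin{equation}\label{eq:usc}
\|f-f_{n-1,\alpha_n}\|_\D\leq2\gamma_n\ \implies\ r(f)\leq r(f_{n-1,\alpha_n}|_\D)+1/n.
\end{equation}
Let $V_n\subset I_n$ be an open interval around $\alpha_n$ that contains no endpoint of $J_1,\dots,J_{n-1}$, and on which $\|f_{n-1,\alpha}-f_{n-1,\alpha_n}\|_\D\leq\gamma_n$. Apply Proposition~\ref{prop:gap} to $(f_{n-1,\alpha})$ with $L'=L_n$, $V=V_n$ and
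\[\eps=2^{-n}\min(1,\gamma_1,\dots,\gamma_n).\]
This defines $J_n$ and $(f_{n,\alpha})$.

\medskip
\noindent\emph{Properties of the limit.} The maps $f_{n,\alpha}$ converge uniformly on $\D$ to maps $f_\alpha(z)=e^{2\pi i\alpha}z+\cal O(z^2)$. These are univalent by Hurwitz's theorem. We have
\[\|f_\alpha-f_\beta\|_\D\leq2\pi|\alpha-\beta|+\omega(|\alpha-\beta|),\]
so the family is $\omega$-continuous by \eqref{eq:conc}. Moreover $\|f_\alpha-f_{n-1,\alpha}\|_\D\leq\gamma_n$ for all $n$ and $\alpha$.

Suppose that $\alpha$ belongs to infinitely many of the intervals $J_n$. Let $m<n$ be two consecutive indices for which this happens. Both $\alpha$ and $\alpha_n$ lie in $V_n$, so they belong to the same intervals $J_j$ with $j<n$. Hence $\alpha_n\in J_m$ and $f_{n-1,\alpha_n}$ is a restriction of $f_{m,\alpha_n}$. It follows that $r(f_{n-1,\alpha_n}|_\D)\leq2^{-m}$, and \eqref{eq:usc} gives
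\[r(f_\alpha)\leq2^{-m}+1/n.\]
Since $m$ is arbitrarily large, $f_\alpha$ is not linearizable. For every $k$, the union of the interiors of the $J_n$ with $n\geq k$ is open and dense in $I$. By Baire's theorem such parameters $\alpha$ are dense, so the family is non-degenerate.

Suppose that $\alpha$ is irrational and belongs to only finitely many $J_n$. Then $f_\alpha=f_{n,\alpha}|_\D$ for large $n$. The restriction of $(f_{n,\beta})_{\beta\in I}$ to $\D$ is tame, so $\Delta(f_\alpha)$ is not compactly contained in $\D$.

Rational parameters are covered by Lemma~\ref{lem:basic}(d). This completes the proof.\qed

\appendix

\section{General statement}\label{app}

Let $C^0$ be the Banach space of holomorphic functions on $\D$ that extend continuously to $\ov\D$.

\begin{theorem}\label{thm:general}
Let $\cal F\subset C^0$ be a Fréchet space, with continuous inclusion, that contains every function holomorphic in a neighborhood of $\ov\D$. Let $\cal K_1,\cal K_2,\dots$ be compact subsets of $\cal F$. If $(f_\alpha)_{\alpha\in I}$ is a non-degenerate log-Hölder family, then there is a dense set of irrational $\alpha\in I$ such that:
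\begin{itemize}
\item $\Delta(f_\alpha)$ is non-empty and compactly contained in $\D$;
\item the map $z\mapsto\phi_\alpha(r(\alpha)z)$ belongs to $\cal F$ but to none of the $\cal K_j$.
\end{itemize}
\end{theorem}

The Lipschitz case is in \cite[Appendix~B]{ABC2}. There the parameter is said to be a Brjuno number; here we only claim that it is irrational. The passage from Corollary~\ref{cor:ivt} to Theorem~\ref{thm:general} is the argument of Buff and Chéritat \cite{BC}. As that article is written for analytic dependence on $\alpha$, we give a complete proof, phrased as a Baire category argument.

\begin{proof}
The hypotheses pass to subintervals, so it is enough to find one $\alpha$. After shrinking $I$, there is $x\in(0,1)$ such that every $f_\alpha$ is univalent on $\D_x$. The family $f_\alpha(xz)/x$ is non-degenerate and log-Hölder. By Lemma~\ref{lem:basic}(c), it suffices to treat this family, with the compact sets $x^{-1}\cal K_j$. So we assume that all the $f_\alpha$ are univalent on $\D$.

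Let $\dist$ be a complete distance defining the topology of $\cal F$. By the closed graph theorem, for each $L>1$ the restriction map from bounded holomorphic functions on $\D_L$ to $\cal F$ is continuous. In other words:
\begin{equation}\label{eq:cg}
\text{uniform convergence in a neighborhood of $\ov\D$ implies convergence in $\cal F$.}
\end{equation}
By Montel's theorem, the functions that extend holomorphically to $\D_{1+1/j}$ with modulus at most $1$ therefore form a compact subset of $\cal F$. We add these sets, for all $j\geq1$, to the list of the $\cal K_j$.

Write $u_{\alpha,s}(z)=\phi_\alpha(sz)$. By \eqref{eq:cg}, the map $s\mapsto u_{\alpha,s}$ is continuous from $(0,r(\alpha))$ to $\cal F$. Let
\[Z_0=\{(\alpha,u_{\alpha,s})\,;\,\alpha\in I\text{ has bounded type},\ 0<s<r(\alpha)\}.\]
This set is non-empty by Siegel's theorem. Let $Z$ be its closure in the open subset of $I\times\cal F$ defined by $\|u\|_\D<1$ and $u'(0)\neq0$. Then $Z$ is a Baire space. Every $(\alpha,u)\in Z$ satisfies $u(0)=0$, $u'(0)>0$ and $f_\alpha\circ u=u\circ R_\alpha$.

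\begin{claim*}
For every compact $\cal K\subset\cal F$, the closed set $\{(\alpha,u)\in Z\,;\,u\in\cal K\}$ has empty interior in $Z$.
\end{claim*}

Assume the claim. For each rational number, the subset of $Z$ on which $\alpha$ equals that number is closed and disjoint from $Z_0$, so it has empty interior too. Hence there is $(\alpha,u)\in Z$ with $\alpha\notin\Q$ and $u\notin\bigcup\cal K_j$. By Lemma~\ref{lem:basic}(a), $u=u_{\alpha,s}$ for some $s\leq r(\alpha)$. If $s<r(\alpha)$, then $u$ lies in one of the compact sets that we added. So $s=r(\alpha)$, and $\Delta(f_\alpha)=u(\D)$ is compactly contained in $\D$, as required.

It remains to prove the claim. Let $(\alpha,u)\in Z_0$, with $u=u_{\alpha,\rho}$ and $\rho<r(\alpha)$. Let $\eps>0$ be small enough that $\dist(v,u)\leq\eps$ implies $\|v\|_\D\leq(1+\|u\|_\D)/2$. By Corollary~\ref{cor:ivt}, there are bounded type numbers $\beta_n\to\alpha$ with $r(\beta_n)\to\rho$. By Lemma~\ref{lem:basic}(b), $\phi_{\beta_n}\to\phi_\alpha$ locally uniformly on $\D_\rho$. Consider the continuous functions
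\[D_n(s)=\dist(u_{\beta_n,s},u),\qquad 0<s<r(\beta_n).\]
For fixed $s<\rho$, \eqref{eq:cg} gives $D_n(s)\to\dist(u_{\alpha,s},u)$, and this limit tends to $0$ as $s\to\rho$. So there are $s_n'<r(\beta_n)$ with $s_n'\to\rho$ and $D_n(s_n')\to0$. On the other hand, Herman's theorem shows that $\|u_{\beta_n,s}\|_\D\to1$ as $s\to r(\beta_n)$, so $D_n(s)>\eps$ for $s$ close to $r(\beta_n)$. Hence, for $n$ large, there is $s_n\in(s_n',r(\beta_n))$ with $D_n(s_n)=\eps$.

Let $v_n=u_{\beta_n,s_n}$. Since $s_n\to\rho$, we have $v_n\to u$ locally uniformly on $\D$. Since $\dist(v_n,u)=\eps$, no subsequence of $(v_n)$ converges in $\cal F$. So $v_n\notin\cal K$ for $n$ large. The points $(\beta_n,v_n)$ belong to $Z_0$, with $\beta_n\to\alpha$ and $\dist(v_n,u)=\eps$. As $\eps$ is arbitrarily small and $Z_0$ is dense in $Z$, the claim follows.
\end{proof}

\begin{thebibliography}{ABC2}

\bibitem[AK]{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

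\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[A]{A} A.~Avila, \emph{Smooth Siegel disks via semicontinuity: a remark on a proof of Buff and Cheritat}, arXiv:math/0305272.

\bibitem[ABC1]{ABC1} A.~Avila, X.~Buff and A.~Chéritat, \emph{Siegel disks with smooth boundaries}, Acta Math. \textbf{193} (2004), 1--30.

\bibitem[ABC2]{ABC2} A.~Avila, X.~Buff and A.~Chéritat, \emph{Smooth Siegel disks everywhere}, Astérisque \textbf{416} (2020). References are to arXiv:1911.10056.

\bibitem[Br]{Br} A.~D. Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. \textbf{25} (1971), 131--288, and \textbf{26} (1972), 199--239.

\bibitem[BC]{BC} X.~Buff and A.~Chéritat, \emph{How regular can the boundary of a quadratic Siegel disk be?}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1073--1080.

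\bibitem[BCR]{BCR} X.~Buff, A.~Chéritat and P.~Roesch, \emph{Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points}, arXiv:2606.24833.

\bibitem[Ch]{Ch} A.~Chéritat, \emph{Relatively compact Siegel disks with non-locally connected boundaries}, Math. Ann. \textbf{349} (2011), 529--542.

\bibitem[Da]{Da} A.~M. Davie, \emph{The critical function for the semistandard map}, Nonlinearity \textbf{7} (1994), 219--229.

\bibitem[DLZ]{DLZ} D.~Dudko, Y.~Luo and R.~Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem[G]{G} L.~Geyer, \emph{Smooth Siegel disks without number theory: a remark on a proof by Buff and Chéritat}, arXiv:math/0510578.

\bibitem[GS]{GS} J.~Graczyk and G.~\'Swi\k{a}tek, \emph{Siegel disks with critical points in their boundaries}, Duke Math. J. \textbf{119} (2003), 189--196.

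\bibitem[H]{H} M.~R. Herman, \emph{Are there critical points on the boundaries of singular domains?}, Comm. Math. Phys. \textbf{99} (1985), 593--612.

\bibitem[PM]{PM} R.~Pérez-Marco, \emph{Siegel disks with smooth boundaries}, preprint.

\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[R]{R} E.~Risler, \emph{Linéarisation des perturbations holomorphes des rotations et applications}, Mém. Soc. Math. Fr. (N.S.) \textbf{77} (1999).

\bibitem[S]{S} C.~L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. \textbf{43} (1942), 607--612.

\bibitem[Y]{Y} J.-C. Yoccoz, \emph{Petits diviseurs en dimension 1}, Astérisque \textbf{231} (1995).

\end{thebibliography}

\end{document}
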